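\documentclass[11pt,oneside]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ocp}{\operatorname{ocp}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\STAB}{\operatorname{STAB}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Stable sets via shortest paths]{Stable sets in graphs with bounded genus and bounded odd cycle packing number via shortest paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conforti, Fiorini, Huynh, Joret and Weltge proved that the weighted stable set problem is solvable in polynomial time on graphs of bounded genus without many node-disjoint odd cycles. We give a short proof that uses only Euler's formula, linear programming duality and shortest paths. It needs no homology, double cover or circulation algorithm, and treats orientable and non-orientable surfaces alike. The proof also covers the recent extension by Fiorini, Kober and McFarland to graphs without many disjoint odd faces, and yields polynomial-size extended formulations.
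\end{abstract}

\maketitle

\section{Introduction}

For a graph $G$, let $\ocp(G)$ be its \emph{odd cycle packing number}, the largest size of a family of node-disjoint odd cycles. The largest subdeterminant of the edge-node incidence matrix of $G$, in absolute value, is $2^{\ocp(G)}$~\cite{GKS}. This makes the stable set problem in graphs with bounded $\ocp$ a test case for integer programming with bounded subdeterminants. Artmann, Weismantel and Zenklusen~\cite{AWZ} settled the case $\ocp(G)\le 1$. Conforti, Fiorini, Huynh, Joret and Weltge then obtained the following result, which is the subject of this paper.

\begin{thm}[Conforti et al.~\cite{CFHJW}] \label{thm:main}
For all fixed $k$ and $g$, a maximum-weight stable set can be found in polynomial time in every graph $G$ with $\ocp(G)\le k$ that is embedded in a surface, orientable or not, of Euler genus at most $g$.
\end{thm}

The original proof first establishes an Erd\H{o}s--P\'osa theorem for $2$-sided odd cycles, using linkage theorems of Robertson and Seymour. It then orients the dual graph and computes a cheapest integer circulation in a prescribed homology class. Morell, Seidel and Weltge~\cite{MSW} generalized the second part and reduced its topological content. Fiorini, Joret, Weltge and Yuditsky~\cite{FJWY} removed the bound on the genus, building on~\cite{CFHJW} and on the graph minor structure theorem.

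The simplest earlier proof that we know is due to Fiorini, Kober and McFarland~\cite{FKM}, who showed that it is enough to bound the number of disjoint odd \emph{faces}. With the help of recent results of Gollin et al., they delete $O(k^2g)$ nodes so that few odd faces remain, and they remove these by adding handles. They reduce further to $2$-connected graphs of facewidth at least $2$ and construct a double cover whose dual can be suitably oriented. Finally, they call the homologous circulation algorithm of Chambers, Erickson and Nayyeri~\cite{CEN} or that of~\cite{MSW}, depending on orientability. Their running time is $n^{f(k+g)}$ for a computable function $f$.

We prove their stronger statement directly, with an explicit exponent. Throughout, running times omit a factor polynomial in the encoding length of the weights.

\begin{thm} \label{thm:faces}
Let $G$ be a connected graph with $m\ge 2$ edges, given with a cellular embedding in a surface of Euler genus $g$ in which no $k+1$ odd faces are pairwise disjoint. Then a maximum-weight stable set of $G$ can be found in time $m^{O(k+g+1)}$.
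\end{thm}

The main point is that circulations and homology can be bypassed. The edges that a stable set leaves uncovered satisfy one linear equation for each even face. We use only two properties of these equations: their columns have $1$-norm at most $2$, and their rank is large. The first lets us list the uncovered edges so that at most two equations are violated at any time. The second shows that a partial list can then be in only polynomially many essentially different states. What remains is a shortest path problem. Neither property is sensitive to orientability, to $2$-connectivity, or to the presence of a few odd faces.

Several ingredients come from earlier work. The passage to edge costs and slack vectors, the alternating sums along faces, and the use of an auxiliary digraph that records partial sums are from~\cite{CFHJW}. Lemma~\ref{lem:costs} combines that passage with the argument of Nemhauser and Trotter~\cite{NT}. Working with odd faces, and setting weights to zero instead of deleting nodes, are ideas found in~\cite{FKM}. Lemma~\ref{lem:hit} is an elementary relative of the Efficient Cycle Lemma of Schlomberg, Thiele and Vygen~\cite{STV}; see also~\cite{BM}. Hitting odd faces and pairing them up are familiar from work on odd cycles in planar graphs~\cite{FHRV}. Solving an integer program by ordering its columns and finding a path goes back to Papadimitriou~\cite{Pap} and Eisenbrand and Weismantel~\cite{EW}. We prove everything we need from these sources.

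Our construction also recovers the extended formulations of~\cite{CFHJW}, under the weaker hypothesis. Here $\STAB(G)$ is the stable set polytope. An \emph{extended formulation} of a polytope is a linear system whose solution set maps affinely onto the polytope, and its \emph{size} is its number of inequalities.

\begin{thm} \label{thm:ef}
For fixed $k$ and $g$, and $G$ as in Theorem~\ref{thm:faces}, $\STAB(G)$ has an extended formulation of polynomial size.
\end{thm}

We do not reprove the Erd\H{o}s--P\'osa theorem of~\cite{CFHJW}, which is of interest in its own right.

\subsection*{Organization of the paper}
Section~\ref{sec:basics} lists the facts about embeddings that we use, and Section~\ref{sec:overview} outlines the algorithm. Sections~\ref{sec:faces}--\ref{sec:path} contain the whole proof of Theorems~\ref{thm:main} and~\ref{thm:faces}. The last two sections are supplements. Section~\ref{sec:faster} lowers the exponent in Theorem~\ref{thm:main} to $g+O(1)$, and Section~\ref{sec:ef} proves Theorem~\ref{thm:ef}.

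\section{Basics on embedded graphs} \label{sec:basics}

All facts in this section are standard; see~\cite[Chapters 3 and 4]{MT}. An embedding is \emph{cellular} if its faces are open disks. Any embedding of a connected graph yields a cellular one, with the same local structure, in a surface of no larger Euler genus. Since components can be solved separately, by an \emph{embedded graph} we mean a connected simple graph $G=(V,E)$ with $n$ nodes and $m\ge2$ edges, together with a cellular embedding. We write $F$ for the set of faces and $g$ for the Euler genus of the surface.

\begin{enumerate}[(F1)]
\item Each face is bounded by a closed walk, and these \emph{facial walks} together traverse every edge exactly twice. The \emph{dual} multigraph $G^*$ has node set $F$, and each $e\in E$ joins in $G^*$ the two (possibly equal) faces on its sides. It is connected.
\item Euler's formula holds: $n-m+|F|=2-g$. In particular, $|F|\le m$.
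\item Any simple graph with $q$ nodes that is drawn in the surface without crossings has at most $3(q+g)$ edges, and at most $2(q+g)$ edges if it is bipartite.
\end{enumerate}

A face is \emph{odd} or \emph{even} according to the length of its facial walk. The \emph{nodes of a face} are those of its walk, and faces are \emph{disjoint} if they share no node. Every odd closed walk contains an odd cycle, so at most $\ocp(G)$ odd faces are pairwise disjoint. Hence Theorem~\ref{thm:faces} implies Theorem~\ref{thm:main}.

\section{Overview of the algorithm} \label{sec:overview}

We start from the following problem.

\begin{prob} \label{prob:start}
Given an embedded graph with no $k+1$ pairwise disjoint odd faces and weights $w\in\Q^V$, find a maximum-weight stable set.
\end{prob}

In Section~\ref{sec:faces} we reduce it to at most $2^t$ instances of the next problem, where $t=8(k+g)$. The surface stays the same and the number of edges at most doubles.

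\begin{prob} \label{prob:few}
Given an embedded graph with at most $t$ odd faces and weights $w\in\Q^V$, find a maximum-weight stable set.
\end{prob}

Let $M\in\{0,1\}^{E\times V}$ be the edge-node incidence matrix. The \emph{slack vector} of $x\in\R^V$ is
\[
\sigma(x):=\one-Mx .
\]
We call $x$ \emph{feasible} if $x\in\Z^V$ and $\sigma(x)\ge\zero$; negative entries of $x$ are allowed. We write $\chi^S$ for the characteristic vector of a set $S$, and $\chi^s$ for $\chi^{\{s\}}$. If $S$ is stable, then $\sigma(\chi^S)$ is the characteristic vector of the set of edges with no end in $S$. In Section~\ref{sec:costs}, one linear program reduces Problem~\ref{prob:few} to the following problem on the same graph.

\begin{prob} \label{prob:slack}
Given an embedded graph with at most $t$ odd faces and costs $c\in\Q^E_{\ge0}$, find a feasible $x$ such that $c^\intercal\sigma(x)\le c^\intercal\sigma(\chi^S)$ for every stable set $S$.
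\end{prob}

Section~\ref{sec:path} solves Problem~\ref{prob:slack} by one shortest path computation in a digraph with at most $(4m+1)^{g+t+2}$ nodes.

\section{Reducing the number of odd faces} \label{sec:faces}

\begin{lem} \label{lem:hit}
If an embedded graph has no $k+1$ pairwise disjoint odd faces, then we can find in polynomial time a set $X$ of at most $8(k+g)$ nodes that meets every odd face.
\end{lem}

\begin{proof}
We claim that every family $\A$ of $N>8g$ faces has a member $f$ such that at most $8$ nodes suffice to meet all members of $\A$ that share a node with $f$, including $f$ itself.

Choose an inclusion-wise minimal set $U\subseteq V$ such that any two distinct members of $\A$ that share a node share one in $U$. Put a point in each member of $\A$ and join it, inside the face, by one curve to each node of the face that lies in $U$. This draws a simple bipartite graph $H$ on $\A\cup U$ without crossings. By minimality, each $u\in U$ is the only node of $U$ shared by some two members $f_u,f'_u$ of $\A$. Different nodes $u$ give different pairs, so the paths $f_u\,u\,f'_u$ in $H$ draw a simple graph on $\A$ with $|U|$ edges. Applying (F3) twice, we get
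\[
|U|\le 3(N+g)\qquad\text{and}\qquad |E(H)|\le 2(N+|U|+g)\le 8(N+g)<9N .
\]
So some $f\in\A$ has at most $8$ nodes in $U$, and these nodes prove the claim. (If $f$ has no node in $U$, it is disjoint from all other members, and any one of its nodes will do.)

Now start with $X=\emptyset$. While more than $8g$ odd faces avoid $X$, apply the claim to these faces and add the resulting nodes to $X$. The faces $f$ selected in different rounds are disjoint, so there are at most $k$ rounds. Finally, add one node of each of the at most $8g$ odd faces that still avoid $X$.
\end{proof}

For $X\subseteq V$, let $G^*_X$ be the spanning subgraph of $G^*$ formed by the edges that, in $G$, have an end in $X$. The node sets of its components partition $F$ into \emph{$X$-classes}. A class is \emph{odd} if it contains an odd number of odd faces. The faces around a node of $X$ all lie in one class. Hence, if $X$ meets every odd face, there are at most $|X|$ odd classes.

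\begin{lem} \label{lem:subdivide}
Let $X\subseteq V$. By subdividing once some of the edges with an end in $X$, we can obtain in polynomial time an embedded graph $G'$ that has exactly as many odd faces as there are odd $X$-classes.
\end{lem}

\begin{proof}
Pair up the odd faces within each class, leaving one unpaired in each odd class. Join each pair by a path in $G^*_X$, and subdivide the edges in the symmetric difference $J$ of these paths. The length of a face grows by its degree in $J$, which is odd exactly for the paired faces.
\end{proof}

Take $X$ from Lemma~\ref{lem:hit} and $G'$ from Lemma~\ref{lem:subdivide}. Then $G'$ has at most $8(k+g)$ odd faces and at most $2m$ edges, and $G-X$ is an induced subgraph of $G'$. For a stable set $I\subseteq X$, let $U_I$ consist of the nodes of $G-X$ with no neighbor in $I$. The stable sets of $G$ that meet $X$ exactly in $I$ are the sets $I\cup S$ with $S$ stable in $G[U_I]=G'[U_I]$. To find the best such $S$, solve Problem~\ref{prob:few} in $G'$ with weights $w$ on $U_I$ and $0$ elsewhere, and intersect the answer with $U_I$. Trying all $I$ solves Problem~\ref{prob:start}.

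\section{From node weights to edge costs} \label{sec:costs}

This step works in every graph.

\begin{lem} \label{lem:costs}
Given $w\in\Q^V$, we can compute in polynomial time $c\in\Q^E_{\ge0}$ and $\gamma\in\Q$ such that
\begin{enumerate}[(i)]
\item $w^\intercal z\le\gamma-c^\intercal\sigma(z)$ for all $z\in[0,1]^V$, and
\item from any feasible $x$ we can compute in polynomial time a stable set $S$ with $w(S)\ge\gamma-c^\intercal\sigma(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z^*$ be an optimal solution of $\max\{w^\intercal z \mid Mz\le\one,\ \zero\le z\le\one\}$, and let $V_i:=\{v \mid z^*(v)=i\}$ for $i\in\{0,1\}$. An optimal dual solution consists of vectors $c,\alpha,\beta\ge\zero$ with $w=M^\intercal c+\alpha-\beta$. By complementary slackness, $\alpha$ is supported on $V_1$, $\beta$ is supported on $V_0$, and $z^*(u)+z^*(v)=1$ whenever $c(uv)>0$. With $\gamma:=c^\intercal\one+\alpha^\intercal\one$, every $z\in\R^V$ satisfies
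\begin{equation} \label{eq:dual}
w^\intercal z=\gamma-c^\intercal\sigma(z)-\alpha^\intercal(\one-z)-\beta^\intercal z .
\end{equation}
This proves (i).

For (ii), let $S:=V_1\cup\{v\in V\setminus V_0 \mid x(v)\ge1\}$. This set is stable, because all neighbors of $V_1$ lie in $V_0$ and no edge has $x\ge1$ at both ends. The last two terms of~\eqref{eq:dual} vanish for $z=\chi^S$, so it suffices to show that $c^\intercal\sigma(\chi^S)\le c^\intercal\sigma(x)$. Consider an edge $uv$ with $c(uv)>0$ and no end in $S$. Neither end is in $V_1$, and as $z^*(u)+z^*(v)=1$, neither end is in $V_0$. Hence $x(u),x(v)\le0$, and so $\sigma(x)(uv)\ge1$. Since $\sigma(x)\ge\zero$, the inequality follows.
\end{proof}

If $x$ solves Problem~\ref{prob:slack} for these costs, then the set $S$ from (ii) solves Problem~\ref{prob:few}. Indeed, every stable set $S'$ satisfies
\[
w(S')\le\gamma-c^\intercal\sigma(\chi^{S'})\le\gamma-c^\intercal\sigma(x)\le w(S).
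\]

\section{Solving Problem~\ref{prob:slack} by a shortest path} \label{sec:path}

Let $G$ be an embedded graph with at most $t$ odd faces. Define an integer matrix $B$, with a row for each even face and a column for each edge, as follows. If the facial walk of the even face $f$ traverses the edges $e_1,\dots,e_{2\ell}$ in this order, then
\[
(By)(f):=y(e_1)-y(e_2)+\dots+y(e_{2\ell-1})-y(e_{2\ell}) .
\]
This sum telescopes when $y=\one$ or $y=Mx$. Thus $B\one=\zero$ and $BM=0$, and every slack vector lies in $\ker B$.

\begin{lem} \label{lem:B}
Every column of $B$ has $1$-norm at most $2$, and $\dim\ker B\le n-1+g+t$.
\end{lem}

\begin{proof}
The first statement follows from (F1). Modulo $2$, the matrix $B$ arises by deleting at most $t$ rows from the node-edge incidence matrix of $G^*$, in which loops give zero columns. As $G^*$ is connected, that matrix has rank $|F|-1$ over $\Z_2$. So $B$ has rank at least $|F|-1-t$ over $\Z_2$, and therefore over $\R$. By (F2), $m-(|F|-1-t)=n-1+g+t$.
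\end{proof}

\begin{lem} \label{lem:order}
Integer vectors of $1$-norm at most $2$ that sum to $\zero$ can be ordered so that every partial sum has $1$-norm at most $2$.
\end{lem}

\begin{proof}
Choose the vectors one at a time, and let $s$ be the current sum. If $s=\zero$, take any remaining vector. Otherwise, pick a coordinate $i$ with $s(i)\ne0$. The remaining vectors sum to $-s$, so one of them, say $b$, has $b(i)s(i)<0$. Take $b$. Then $\|s+b\|_1\le\|s\|_1+\|b\|_1-2\le2$.
\end{proof}

Fix a spanning tree of $G$, with edge set $T$ and root $r$. For $y\in\R^E$, let $\xi(y)\in\R^V$ be the unique vector such that $\xi(y)(r)=0$ and $M\xi(y)$ agrees with $y$ on $T$. Its entry at $v$ is the alternating sum of $y$ along the tree path from $v$ to $r$. Define the \emph{residue} of $y$ by
\[
\rho(y):=y-M\xi(y).
\]
The maps $\xi$ and $\rho$ are linear and preserve integrality. It is immediate that
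\begin{equation} \label{eq:rho}
\rho(y)|_T=\zero,\qquad \|\rho(y)\|_\infty\le2\|y\|_1,\qquad B\rho(y)=By .
\end{equation}
Moreover, if $x(r)=0$, then $\xi(Mx)=x$ and $\rho(Mx)=\zero$.

A \emph{state} is a vector $p\in\Z^E$ with
\[
p|_T=\zero,\qquad \|p\|_\infty\le 2m,\qquad \|Bp\|_1\le2 .
\]
By~\eqref{eq:rho}, the residue of any $y\in\{0,1\}^E$ with $\|By\|_1\le2$ is a state. In particular, $\zero$ and the two \emph{targets} $p_a:=\rho(\sigma(a\chi^r))$, $a\in\{0,1\}$, are states.

\begin{lem} \label{lem:count}
There are at most $(4m+1)^{g+t+2}$ states.
\end{lem}

\begin{proof}
There are at most $(2|F|+1)^2\le(4m+1)^2$ choices for $Bp$. The states with a given value of $Bp$ lie in a translate of $L:=\{y\in\ker B \mid y|_T=\zero\}$. The restriction map $\ker B\to\R^T$ is onto, since $M\xi(y)\in\ker B$ agrees with $y$ on $T$. Its kernel is $L$, so $\dim L\le g+t$ by Lemma~\ref{lem:B}. Hence some set of at most $g+t$ coordinates determines the points of the translate. For a state, each coordinate has at most $4m+1$ possible values.
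\end{proof}

Let $D$ be the digraph on the states that has an arc from $p$ to $p+\rho(\chi^e)$, with label $e$ and cost $c(e)$, whenever $e\in E$ and both vectors are states. Loops and parallel arcs are allowed. The \emph{label vector} $y\in\Z^E_{\ge0}$ of a directed walk counts how often each label occurs on it. A walk that starts at $\zero$ and has label vector $y$ ends at $\rho(y)$ and costs $c^\intercal y$.

\begin{lem} \label{lem:walks}
The digraph $D$ has the following properties.
\begin{enumerate}[(i)]
\item For every stable set $S$, some walk from $\zero$ to $p_a$, where $a=\chi^S(r)$, has label vector $\sigma(\chi^S)$.
\item If a walk from $\zero$ to a target $p_a$ has label vector $y$, then
\[
x:=a\chi^r+\xi\big(\sigma(a\chi^r)-y\big)
\]
is feasible and $\sigma(x)=y$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The vector $y:=\sigma(\chi^S)$ is a $0/1$-vector with $By=\zero$. Order the edges in its support by applying Lemma~\ref{lem:order} to the corresponding columns of $B$. Let $y_j$ be the characteristic vector of the first $j$ of these edges. Then $\|By_j\|_1\le2$, so $\rho(y_0),\rho(y_1),\dots$ are states, and they form a walk from $\zero$ with label vector $y$. This walk ends at $p_a$, because $\sigma(a\chi^r)-y=M(\chi^S-a\chi^r)$ has residue $\zero$.

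(ii) The integer vector $d:=\sigma(a\chi^r)-y$ has residue $p_a-\rho(y)=\zero$, which means that $M\xi(d)=d$. So $x$ is integer and $\sigma(x)=\sigma(a\chi^r)-d=y\ge\zero$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:faces}]
Generate the part of $D$ that is reachable from $\zero$, and use Dijkstra's algorithm to find a cheapest walk from $\zero$ to a target. By Lemma~\ref{lem:walks}(i), such a walk exists and costs at most $c^\intercal\sigma(\chi^S)$ for every stable set $S$. Lemma~\ref{lem:walks}(ii) therefore turns it into a solution of Problem~\ref{prob:slack}. By Lemma~\ref{lem:count}, this takes time $(4m+1)^{g+t+O(1)}$. With the reductions of Sections~\ref{sec:faces} and~\ref{sec:costs}, Problem~\ref{prob:start} is solved in time
\[
2^{8(k+g)}(8m+1)^{8k+9g+O(1)} .
\]
This proves Theorem~\ref{thm:faces}, and hence Theorem~\ref{thm:main}.
\end{proof}

\section{Removing $k$ from the exponent} \label{sec:faster}

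The algorithm of~\cite{CFHJW} runs in time $f(k,g)\,n^{O(g^2)}$, so its exponent does not depend on $k$. Under the hypothesis $\ocp(G)\le k$, enlarging $X$ gives our algorithm this feature too.

\begin{lem} \label{lem:even}
If $G$ is an embedded graph with $\ocp(G)\le k$, then we can find in polynomial time a set $X$ of at most $4(k+2)(k+g)$ nodes such that no $X$-class is odd.
\end{lem}

\begin{proof}
Start with the set $X$ of Lemma~\ref{lem:hit}, which has at most $8(k+g)$ odd classes. Call two classes \emph{adjacent} if some node lies on a face of each. Adding such a node to $X$ merges them. We show that every odd class $\A_0$ is within distance $k$ of another odd class. Adding at most $k$ nodes then lowers the number of odd classes by at least two, and at most $4(k+g)$ such steps are needed.

Let $\A_i$ be the union of the classes at distance at most $i$ from $\A_0$, and suppose that $\A_k$ contains no other odd class. For $0\le i\le k$, consider the edges that have a face of $\A_i$ on exactly one side. They form the sum modulo $2$ of the facial walks of $\A_i$, an odd number of which are odd. So this edge set has odd size and all degrees even, and it contains an odd cycle $C_i$. Each node of $C_i$ lies on a face in $\A_i$ and on a face outside $\A_i$. All faces around such a node belong to $\A_{i+1}$, so the node is not on $C_j$ for any $j>i$. Thus $C_0,\dots,C_k$ are node-disjoint, a contradiction.
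\end{proof}

For this $X$, the graph $G'$ of Lemma~\ref{lem:subdivide} has no odd face, so we may take $t=0$. The running time in Theorem~\ref{thm:main} becomes $2^{4(k+2)(k+g)}(8m+1)^{g+O(1)}$.

\section{A polynomial-size extended formulation} \label{sec:ef}

We use a theorem of Balas~\cite{Balas}: if non-empty polytopes $P_1,\dots,P_s$ have extended formulations of sizes $N_1,\dots,N_s$, then $\conv(P_1\cup\dots\cup P_s)$ has one of size at most $\sum_i(N_i+1)$.

\begin{proof}[Proof of Theorem~\ref{thm:ef}]
Suppose first that $G$ has at most $t=8(k+g)$ odd faces. For $a\in\{0,1\}$, let $R_a$ be the convex hull of the vectors $x$ that Lemma~\ref{lem:walks}(ii) assigns to the walks from $\zero$ to $p_a$ with at most $m$ arcs. Take $m+1$ copies of the set of states, let the arcs of $D$ lead from each copy to the next, and join all copies of $p_a$ to a new sink. The walks in question are the paths from the first copy of $\zero$ to the sink in this acyclic digraph, and $x$ is an affine function of the characteristic vector of the path. So $R_a$ is an affine image of a unit flow polytope of polynomial size. By Balas' theorem, $R:=\conv(R_0\cup R_1)$ has a polynomial-size extended formulation.

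We claim that $\STAB(G)=R\cap[0,1]^V$. For a stable set $S$, the walk in Lemma~\ref{lem:walks}(i) has at most $m$ arcs and is assigned the vector $\chi^S$. This gives one inclusion. Conversely, let $z\in R\cap[0,1]^V$ and $w\in\Q^V$, and take $c,\gamma$ from Lemma~\ref{lem:costs}. As $z$ is a convex combination of feasible vectors, some feasible $x$ has $c^\intercal\sigma(x)\le c^\intercal\sigma(z)$. Hence there is a stable set $S$ with
\[
w^\intercal z\le\gamma-c^\intercal\sigma(z)\le\gamma-c^\intercal\sigma(x)\le w(S).
\]
Since $w$ was arbitrary, $z\in\STAB(G)$.

In general, let $X$, $G'$ and $U_I$ be as in Section~\ref{sec:faces}. The polytope $\STAB(G)$ is the convex hull of the polytopes $\chi^I+\STAB(G[U_I])$ over the at most $2^t$ stable sets $I\subseteq X$. Each $\STAB(G[U_I])$ is obtained from $\STAB(G')$ by setting the coordinates outside $U_I$ to zero. The first case applies to $G'$, and Balas' theorem completes the proof.
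\end{proof}

\end{document}
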